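# Absence of Néel order in the random quantum Ising antiferromagnet in a longitudinal field: a proof by ordered blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the antiferromagnetic Ising chain with random bonds, random transverse fields and a uniform longitudinal field $h$. We derive a criterion, involving only two finite blocks of spins, which implies exponential decay of correlations, absence of Néel order and a finite dynamical exponent. If the bonds or the transverse fields can be arbitrarily small, the criterion holds for every $h\neq0$. This proves and extends the numerical finding that the field destroys the transition. For bonds bounded away from zero, an ordered phase has been reported, with an infinite-randomness critical line and a reentrant boundary. For the distributions used in that work, we prove that there is no order at any $h\ne0$ when the transverse fields are small, and no order in a weak field $h\ne0$ up to and beyond the zero-field critical point. Both ends of the reported transition line are therefore absent.

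## I. Introduction

Quenched disorder changes the zero-temperature physics of the transverse-field Ising chain qualitatively. At the critical point the typical gap of a chain of length $L$ is of order $\exp(-cL^{1/2})$, the signature of an infinite-randomness fixed point. In the adjoining Griffiths regions, rare clusters produce excitations of energy $L^{-z}$ [1]. The antiferromagnetic chain has a further control parameter, the uniform longitudinal field $h$. This field does not couple to the staggered order parameter, and the clean chain keeps its Néel phase over a range of $h$.

Lin, Kao, Chen and Lin [2] studied the random chain in such a field by a tensor-network renormalization group. For bonds uniform in $(0,1]$, $h=0.02$ and $L\le128$, they found no transition and weakened Griffiths effects, with $z\simeq0.8$. They attributed the loss of order to bonds weaker than the field.

Lajkó, Anglès d'Auriac, Rieger and Iglói [3] then took the bonds in $[1,2]$, where the classical chain is ordered for $h<2$. They reported an ordered phase at nonzero transverse field. Its boundary runs from the zero-field critical point to the classical transition at $h=2$, with infinite-randomness scaling near the first end and reentrance near the second. This phase diagram is still used as a benchmark [4].

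A heuristic argument casts doubt on it. In a Néel state, virtual flips lower the energy of an up or down spin by $\Gamma_i^2/[2(J_{i-1}+J_i\pm h)]$, where $J_i$ are the bonds and $\Gamma_i$ the transverse fields. The energies of the two Néel states then differ by

$$
\sum_i(-1)^i\frac{h\,\Gamma_i^2}{(J_{i-1}+J_i)^2-h^2}. \tag{1}
$$

This is a random staggered field, which should destroy order by the Imry–Ma argument [5]. It is a quantum counterpart of the Fishman–Aharony mechanism in classical antiferromagnets [6]. The effect of an explicitly random longitudinal field has been studied by renormalization [7]. The rigorous rounding theorems [8] do not settle our case, since they constrain only observables that couple directly to the disorder. Indeed, the same disorder allows order at $h=0$.

Here we prove absence of order by a different route. We look for two finite blocks such that one pushes its neighbor upward more strongly than the other, whatever the surrounding spins do. Each place where either block can occur then removes a fixed fraction of the boundary influence. The resulting nested, non-overlapping intervals resemble the Cantor structure of the effective field in classical random-field chains [9]. The blocks are rare regions, so the rest of the chain need not be in a perturbative regime.

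Section II defines the model and states the results. Section III derives the consequences of the block criterion, and Sec. IV constructs the blocks. Section V discusses what remains open.

## II. The model

The Hamiltonian is

$$
H=\sum_i J_i\sigma^z_i\sigma^z_{i+1}-\sum_i\Gamma_i\sigma^x_i-h\sum_i\sigma^z_i . \tag{2}
$$

All $J_i$ and $\Gamma_i$ are independent. The bonds have a common bounded density with support $[J_-,J_+]$, and the transverse fields have one with support $[\Gamma_-,\Gamma_+]$. Here $0\le J_-<J_+$ and $0\le\Gamma_-<\Gamma_+$. By spin reversal we may take $h>0$. References [2] and [3] use uniform densities on, respectively,

$$
J\in(0,1],\quad \Gamma\in(0,\Gamma_0], \tag{3a}
$$

$$
J\in[1,2],\quad \Gamma\in[\Gamma_0,2\Gamma_0]. \tag{3b}
$$

Both families are critical at $h=0$, $\Gamma_0=1$.

In the variables $\tau_i=(-1)^{i-1}\sigma^z_i$, the chain is a ferromagnet with field $+h$ on odd sites and $-h$ on even sites. A finite chain with all $\Gamma_i>0$ has a unique, positive ground state by the Perron–Frobenius theorem. Brackets denote ground-state expectations and an overbar denotes the disorder average. We write $m_s=L^{-1}\sum_i\tau_i$ for the staggered magnetization and $\varepsilon_1$ for the gap.

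### A. Boundary influence and blocks

To *freeze* a spin is to replace $\tau_j$ by $+1$ or $-1$ and drop its transverse field. The boundary influence is

$$
D_i(r)=\langle\tau_i\rangle^{++}-\langle\tau_i\rangle^{--},
$$

where those of the spins $i\pm r$ that belong to the chain are frozen to the indicated values.

A *block* $B$ has an odd number $n$ of sites $1,\dots,n$, transverse fields $\Gamma_1,\dots,\Gamma_n>0$ and bonds $J_0,\dots,J_n$, all in the supports. Define

$$
\Phi^\pm(B)=J_0\langle\tau_1\rangle\quad\text{with }\tau_0=\tau_{n+1}=\pm1\text{ frozen}.
$$

This is the mean field that the block exerts on its left neighbor. Two blocks of equal length form an *ordered pair* if

$$
\Phi^-(B_1)>\Phi^+(B_2). \tag{4}
$$

### B. Results

**Theorem 1.** *Suppose that an ordered pair exists. Then there are positive constants $C,\xi,\theta$ such that, for open chains of any length $L$:*

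1. $\overline{D_i(r)}\le Ce^{-r/\xi}$;
2. $\overline{|\langle\tau_i\tau_j\rangle-\langle\tau_i\rangle\langle\tau_j\rangle|}\le Ce^{-|i-j|/\xi}$ *and* $\overline{\langle m_s^2\rangle}\le C/L$;
3. $\mathrm{Prob}(\varepsilon_1\le\varepsilon)\le CL\varepsilon^\theta$ *for all $\varepsilon>0$.*

Parts 1 and 2 exclude Néel order and power-law critical correlations. Their proofs also apply to rings of even length. Part 3 gives $z\le1/\theta<\infty$ and excludes activated scaling.

**Theorem 2.** *An ordered pair exists in each of the following cases.*

- *(a) $J_-=0$, for every $h>0$.*
- *(b) $[\gamma,2\gamma]\subset[\Gamma_-,\Gamma_+]$ for some $0<\gamma\le\gamma_0$, for every $h>0$. Here $\gamma_0>0$ depends only on $J_\pm$. This includes every distribution with $\Gamma_-=0$.*
- *(c) $J_+^2-J_-^2>\sqrt2\,J_+\Gamma_-$, for all sufficiently small $h>0$.*

**Corollary.** *For the family (3a), the conclusions of Theorem 1 hold for all $\Gamma_0>0$ and $h>0$. When $h\le1$, part 1 holds with $\xi=64(1+\Gamma_0)/h^2$.*

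*For the family (3b), there are $\gamma_0,h_0>0$ such that the conclusions hold throughout*

$$
\{0<\Gamma_0\le\gamma_0,\ h>0\}\ \cup\ \{0<\Gamma_0\le1.06,\ 0<h\le h_0\}.
$$

## III. Consequences of an ordered pair

### A. Monotonicity

At inverse temperature $\beta$, the Suzuki–Trotter formula with $M$ time slices replaces each spin by a column $\tau_i(t)$ of classical spins. The spatial couplings $\beta J_i/M$ and the temporal couplings $-\frac12\ln\tanh(\beta\Gamma_i/M)$ are ferromagnetic. The Fortuin–Kasteleyn–Ginibre (FKG) inequality [10] therefore applies: increasing functions of the spins are positively correlated, for longitudinal fields of any sign.

Two standard consequences will be used. The expectation of an increasing function grows with each field and each fixed spin. Also, the effect of a fluctuating column lies between the effects of freezing it to $-1$ and to $+1$. These statements pass to the ground state on letting $M\to\infty$ and then $\beta\to\infty$.

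### B. Decay of the boundary influence

Let $x$ be even. Consider a chain with any fixed left end and any parameters up to site $x$. Attach a block $B$ on the sites $x+1,\dots,x+n$, and freeze the spin $x'=x+n+1$ to $s=\pm$. Denote the resulting expectation by $\langle\cdot\rangle_{B,s}$.

**Lemma 1.** *If $(B_1,B_2)$ is an ordered pair, then $\langle\tau_i\rangle_{B_1,-}\ge\langle\tau_i\rangle_{B_2,+}$ for all $i\le x$.*

*Proof.* Let $Z_{B,s}[\tau_x]$ be the classical partition function of the block, including both end bonds, for a given column $\tau_x(\cdot)$. Extend it to real values $\tau_x(t)\in[-1,1]$. Then

$$
\frac{\partial\ln Z_{B,s}}{\partial\tau_x(t)}=\frac{\beta}{M}\,J_x\langle\tau_{x+1}(t)\rangle .
$$

By monotonicity, the right side is smallest for $\tau_x\equiv-1$ and largest for $\tau_x\equiv+1$. The inequality (4) is strict, so it also holds for large $\beta$ and sufficiently large $M$. Hence $R=Z_{B_1,-}/Z_{B_2,+}$ is an increasing function of $\tau_x(\cdot)$. The FKG inequality gives

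$$
\langle\tau_i\rangle_{B_1,-}=\frac{\langle\tau_iR\rangle_{B_2,+}}{\langle R\rangle_{B_2,+}}\ge\langle\tau_i\rangle_{B_2,+}.\qquad\blacksquare
$$

*Proof of Theorem 1, part 1.* The functions $\Phi^\pm$ are continuous. There are therefore sets of blocks $\mathcal U_1,\mathcal U_2$, each of probability at least some $p>0$, such that every pair in $\mathcal U_1\times\mathcal U_2$ is ordered. The two sets are disjoint because $\Phi^-\le\Phi^+$.

Fix $i$ and the left end of the chain. For $x>i$, let $I(x)\subset[-1,1]$ be the interval whose endpoints are the values of $\langle\tau_i\rangle$ with spin $x$ frozen to $-1$ and to $+1$. By monotonicity, these intervals shrink as $x$ increases.

Take $x$ even and condition on all parameters up to site $x$. The block $B$ between $x$ and $x'$ is independent of them. For every $B$ we have $I(x';B)\subset I(x)$. For $B_1\in\mathcal U_1$ and $B_2\in\mathcal U_2$, Lemma 1 says that the two subintervals do not overlap, so

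$$
|I(x';B_1)|+|I(x';B_2)|\le|I(x)|.
$$

Averaging over $B$ shows that the conditional mean of $|I(x')|$ is at most $(1-p)|I(x)|$. Since $x'$ is even, this step can be iterated, starting from $x=i+1$ or $i+2$.

Reflection about site $i$ gives the same estimate for the left boundary. Changing one boundary spin at a time, we obtain

$$
\overline{D_i(r)}\le4(1-p)^{\lfloor(r-2)/(n+1)\rfloor}.\qquad\blacksquare \tag{5}
$$

### C. Correlations

*Proof of Theorem 1, part 2.* Let $r=|i-j|\geq1$. The two conditional expectations of $\tau_i$ given $\tau_j=\pm1$ lie in the interval $[\langle\tau_i\rangle^{--},\langle\tau_i\rangle^{++}]$. The connected correlation is thus at most $D_i(r)$ in absolute value, which proves the first bound.

Put $t_i=\langle\tau_i\rangle$. For every $r$, it differs by at most $D_i(r)$ from a function of the parameters within distance $r$ of $i$. The disorder covariance of $t_i$ and $t_j$ therefore decays exponentially in $|i-j|$.

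By part 1, the infinite-chain limit of $\langle\sigma_i^z\rangle$ exists and is independent of the boundary conditions. Its disorder average is then a constant $m$, by translation invariance. The difference $\overline{t_i}-(-1)^{i-1}m$ is exponentially small in the distance from the ends, so $\sum_i\overline{t_i}=O(1)$.

Finally, $L^2\langle m_s^2\rangle$ equals $(\sum_it_i)^2$ plus the sum of all connected correlations. Both terms have disorder average $O(L)$. $\blacksquare$

### D. The gap

Add $-\eta\sum_i\tau_i$ to $H$. Let $E(\eta)$ be the ground-state energy and $S(\eta)$ the expectation of $\sum_i\tau_i$.

**Lemma 2.** *For every $\eta>0$, the gap of $H$ satisfies $\varepsilon_1\ge\eta\,[1-S(\eta)+S(-\eta)]$.*

*Proof.* Let $\psi>0$ be the ground state of $H$ and put $\pi=\psi^2$. The semigroup $P_tg=\psi^{-1}e^{-t(H-E(0))}(g\psi)$ gives the expectation of $g$ at imaginary time $t$, conditioned on the configuration at time zero. By FKG, it preserves increasing functions.

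Increasing functions span all functions, so some increasing $g$ has a nonzero component $f$ in the first excited level. As the limit of $e^{\varepsilon_1t}(P_tg-\langle g\rangle)$, this $f$ is increasing.

One of the sets $\{f>0\}$ and $\{f<0\}$ has $\pi$-probability at most $1/2$. Suppose it is the first, and put $f_+=\max(f,0)$. With $\tau^i$ the configuration flipped at $i$,

$$
\langle g\psi|H-E(0)|g\psi\rangle=\tfrac12\sum_{\tau,i}\Gamma_i\psi(\tau)\psi(\tau^i)\,[g(\tau)-g(\tau^i)]^2 .
$$

The square of an increment of $f_+$ is at most its product with the corresponding increment of $f$. Hence the normalized state $f_+\psi$ has energy at most $E(0)+\varepsilon_1$.

The spin distribution of this state is proportional to $f_+^2\pi$. It dominates $\pi$ by FKG and is supported on $\{f>0\}$. In a monotone coupling of the two distributions, the configurations therefore differ with probability at least $1/2$. So $\sum_i\tau_i$ has expectation at least $S(0)+1$ in this state.

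The variational principle and the concavity of $E$ now give

$$
E(0)-\eta S(\eta)\le E(\eta)\le E(0)+\varepsilon_1-\eta[S(0)+1].
$$

The other case is symmetric, with $-\eta$ in place of $\eta$. Since $S$ is increasing, the lemma follows. $\blacksquare$

*Proof of Theorem 1, part 3.* Freeze the spins $i\pm r$ and let $|\eta|\le1$. For the finite piece between them, the entries of $e^{-H}$ agree with those of $\exp(\sum_j\Gamma_j\sigma_j^x)$ up to factors $e^{\pm Cr}$. The ratio of the smallest entry to the largest is thus at least

$$
\rho=e^{-C'r}\prod_{|j-i|<r}\tanh\Gamma_j .
$$

Hopf's inequality [11] bounds the ratio of the two leading eigenvalues of such a positive matrix by $(1-\rho)/(1+\rho)$. The gap of the piece is therefore at least $2\rho$. First-order perturbation theory gives $|\partial_\eta\langle\tau_i\rangle|\le2r/\rho$ in this piece.

In the full chain, monotonicity then yields

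$$
\langle\tau_i\rangle_\eta-\langle\tau_i\rangle_{-\eta}\le D_i(r)+\min(2,\,4r\eta/\rho).
$$

The density of $\Gamma$ is bounded, so $\overline{\rho^{-1/2}}\le e^{C''r}$. Use $\min(2,y)\le\sqrt{2y}$ and take $r$ to be a small multiple of $\ln(1/\eta)$. This gives $\overline{S(\eta)-S(-\eta)}\le CL\eta^\theta$ for some $\theta>0$.

By Lemma 2, $\varepsilon_1\le\eta/2$ forces $S(\eta)-S(-\eta)\ge1/2$. Markov's inequality completes the proof. $\blacksquare$

## IV. Construction of ordered pairs

### A. Weak bonds

A block whose first bond is $J_-$ has $\Phi^+\le J_-$. It is therefore enough to find one block with

$$
\Phi^->J_- . \tag{6}
$$

For a single site,

$$
\Phi^-=J_0\,\frac{h-J_0-J_1}{\sqrt{(h-J_0-J_1)^2+\Gamma_1^2}} . \tag{7}
$$

This is positive for small positive bonds, which proves Theorem 2(a).

For the family (3a) with $h\le1$, let $\mathcal U_1$ consist of the one-site blocks with $h/8\le J_0\le h/4$ and $J_1\le h/4$. They have $\Phi^->h^2/[16(1+\Gamma_0)]$. Let $\mathcal U_2$ consist of those with $J_0\le h^2/[16(1+\Gamma_0)]$. Then Eq. (5) holds with $n=1$ and $p=h^2/[32(1+\Gamma_0)]$, which gives the stated $\xi$.

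### B. The zero-field chain with frozen ends

The other two constructions use the free-fermion solution at $h=0$ [12]. On the sites $0,\dots,n+1$, with no transverse field on the end sites, define the Majorana operators

$$
\chi_j=\Big(\prod_{k<j}\sigma_k^x\Big)\tau_j,\qquad \zeta_j=i\sigma^x_j\chi_j .
$$

Then

$$
H_0=-i\sum_{j,k=0}^nA_{jk}\,\zeta_j\chi_{k+1},\qquad A_{jj}=J_j,\quad A_{j,j-1}=-\Gamma_j .
$$

The quasiparticle energies are twice the singular values of $A$. The quasiparticle number is even when $\tau_0=\tau_{n+1}$ and odd otherwise. The two vacua $\Omega_\pm$ have $\tau_0=\tau_{n+1}=\pm1$ and a common energy $E_0$.

Let $m_r$ be the expectation of $\tau_r$ in $\Omega_+$, and put $G=(A^TA)^{-1/2}$. Wick's theorem expresses $m_r$ as the principal minor of $AG$ on the indices $0,\dots,r-1$ (compare Ref. [13]). Since $A$ is lower triangular, this minor factorizes, and

$$
\frac{m_{r+1}}{m_r}=\frac{J_r}{[(G_{\le r})^{-1}]_{rr}} . \tag{8}
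$$

Here $G_{\le r}$ is the restriction of $G$ to indices at most $r$.

Suppose now that all bonds equal $b$ and all $\Gamma_j\le g<b$. The singular values of $A$ are then at least $b-g$. The Griffiths inequalities and the exact spontaneous magnetization [12] give $m_r\ge(1-g^2/b^2)^{1/8}$. We need two consequences of Eq. (8).

*Small transverse fields.* The binomial series for $G$ gives

$$
bG_{r,r-1}=\frac{\Gamma_r}{2b}+O(g^2),\qquad bG_{rr}=1+\frac{3\Gamma_r^2-\Gamma_{r+1}^2}{8b^2}+O(g^3).
$$

The remaining off-diagonal part is $O(g^2)$. All remainders are bounded in operator norm, uniformly in $n$. Hence

$$
\frac{m_{r+1}}{m_r}=1+\frac{\Gamma_r^2-\Gamma_{r+1}^2}{8b^2}+O(g^3). \tag{9}
$$

*Alternating transverse fields.* Take $\Gamma_j=g_1$ on odd sites and $g_2$ on even sites. Far from the ends, $m_r$ tends to $m_{\rm odd}$ or $m_{\rm even}$. The ratio of these limits is given by Eq. (8) for the doubly infinite matrix $A$.

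For $|g_1|,|g_2|<b$, the operators $A^TA$ and $G_{\le r}$ are positive with bounded inverses. The ratio is therefore real analytic in $(g_1,g_2)$. It is not identically one, since $g_1=0$ gives $m_{\rm odd}=1$ and $m_{\rm even}=2b/\sqrt{4b^2+g_2^2}$. Consequently,

$$
\mu=\tfrac12(m_{\rm odd}-m_{\rm even})\ne0\quad\text{for a dense set of }(g_1,g_2)\in(0,b)^2. \tag{10}
$$

### C. Small transverse fields

We prove Theorem 2(b) by verifying (6). Set $b=J_+$ and $a=(J_-+J_+)/2$.

For $h\ge2a$, take one site with $J_0=a$, $J_1=J_-$ and $\Gamma_1=\gamma$. By Eq. (7), $\Phi^-\to a>J_-$ as $\gamma\to0$, uniformly in such $h$.

For $h<2a$, take a long block with interior bonds $b$ and both end bonds equal to $u$. Its transverse field is $\gamma$ on odd sites and $2\gamma$ on even sites. We use the original spins, in which $\tau_0=\tau_{n+1}=-1$ means that both frozen spins point up.

Up to an additive constant, the Hamiltonian is $H_d+W$. Here $W=-\sum_i\Gamma_i\sigma_i^x$, and $H_d$ assigns to a bond $J$ the energy

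$$
0\ \text{ if antiparallel},\qquad 2J-h\ \text{ if }\uparrow\uparrow,\qquad 2J+h\ \text{ if }\downarrow\downarrow .
$$

Put $\Delta=2b-h$, so that $\Delta>2(b-a)$.

A *cell* is a stretch of $\ell$ interior bonds between two frozen odd sites. Let $E_\uparrow$ and $E_\downarrow$ be its ground-state energies with both ends up and with both ends down. Let $E_\times$ be its ground-state energy with opposite ends.

**Lemma 3.** *For each $\delta>0$ there are $c,\gamma_0>0$ with the following property. If $0<h<2a$, $0<\gamma\le\gamma_0$, and $\ell$ is an even integer nearest to $\gamma^{-3/2}/h$, then*

$$
E_\downarrow-E_\uparrow\ge c\gamma^{1/2},\qquad E_\times\ge E_\uparrow+\Delta-\delta .
$$

*Proof.* Let $N$ count the parallel bonds. Let $Q_i$ project onto configurations with a parallel bond next to site $i$. Since $(1-Q_i)\sigma_i^x(1-Q_i)=0$, every unit vector obeys $|\langle\sigma_i^x\rangle|\le3\langle Q_i\rangle^{1/2}$. Using $\sum_iQ_i\le2N$, we obtain

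$$
|\langle W\rangle|\le9\gamma\,(\ell\langle N\rangle)^{1/2}. \tag{11}
$$

We distinguish $h\le h_1$ from $h>h_1$, where the small constant $h_1$ is fixed in the first case.

*Case $h\le h_1$.* Write $H_d+W=H_0+V$, with

$$
H_0=2bN+W,\qquad V=-h(N_{\uparrow\uparrow}-N_{\downarrow\downarrow}).
$$

Here $H_0$ is the zero-field Hamiltonian, shifted so that its vacuum energy satisfies $E_0\le0$. Put $\lambda=h\gamma^2\ell$, which is asymptotic to $\gamma^{1/2}$. Equation (11) gives $H_0\ge bN-C\gamma^2\ell$. Therefore

$$
\pm V\le hN\le Ch(H_0-E_0)+C\lambda, \tag{12}
$$

with constants depending only on $b$.

With opposite ends there is at least one quasiparticle, so $H_0-E_0\ge2(b-2\gamma)$. Thus $E_\times\ge E_0+2b-O(h+\lambda)$.

With equal ends, let $\Omega$ be the vacuum. On its orthogonal complement $H_0-E_0\ge4(b-2\gamma)$, so there $hN\le C(h+\lambda)(H_0-E_0)$. Also $\langle\Omega|hN|\Omega\rangle\le C\lambda$. The operators $V$ and $N$ are diagonal, and the Cauchy–Schwarz inequality gives, for $\varphi\perp\Omega$,

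$$
|\langle\Omega|V|\varphi\rangle|^2\le C\lambda(h+\lambda)\,\langle\varphi|H_0-E_0|\varphi\rangle .
$$

Minimizing over $\varphi$ shows that the ground-state energy is $E_0+\langle\Omega|V|\Omega\rangle+O(\lambda(h+\lambda))$.

The first-order term has opposite signs for up and down ends. For up ends it is $-h/2$ times the sum, over all bonds, of $m_r$ at the odd endpoint minus $m_r$ at the even endpoint. By Eq. (9), each difference equals $3\gamma^2/(8b^2)+O(\gamma^3)$, except on the two end bonds, where it is $O(\gamma^2)$. Hence

$$
E_\downarrow-E_\uparrow=\lambda\Big[\frac{3}{8b^2}+O(h+\lambda)\Big],\qquad E_\uparrow=E_0+O(\lambda).
$$

Both claims follow once $h_1$ and $\gamma_0$ are small enough.

*Case $h>h_1$.* On the span of configurations with $N\ge1$, Eq. (11) and $H_d\ge\Delta N$ give $\pm W\le\omega H_d$, with $\omega=O(\gamma^{1/4})$. In particular $E_\times\ge(1-\omega)\Delta$. Since $E_\uparrow\le0$, the second claim follows.

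With equal ends, let $|0\rangle$ be the Néel configuration and $Q=1-|0\rangle\langle0|$. The ground-state energy $E<0$ solves

$$
E=-\langle0|W\,[Q(H_d+W)Q-E]^{-1}W|0\rangle .
$$

The form bound on $W$ first gives $|E|=O(\gamma^2\ell)=O(\gamma^{1/2})$. It then gives

$$
E=-[1+O(\gamma^{1/4})]\,\langle0|WH_d^{-1}W|0\rangle .
$$

Flipping an up spin of a Néel state costs $2(2b+h)$, and flipping a down spin costs $2(2b-h)$. Summing over the two sublattices,

$$
E_\downarrow-E_\uparrow=\frac{3h\gamma^2\ell}{2(4b^2-h^2)}+o(\gamma^{1/2}).
$$

This proves the first claim. $\blacksquare$

Now build the block from $K=\lceil4b/(c\gamma^{1/2})\rceil$ cells, so that $n=K\ell+1$. Let $E(u)$ be the ground-state energy of $H_d+W$. Removing the transverse field at the $K+1$ endpoints of the cells changes it by at most $(K+1)\gamma=o(1)$. Those spins are then conserved, and the energy is a sum over the cells and the two end bonds.

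For $u=a$, setting all cell endpoints up gives

$$
E(a)\le KE_\uparrow+2(2a-h)+o(1).
$$

For $u=b$, take $\delta<2(b-a)$, so that every cell has energy at least $E_\uparrow$. There are two possibilities.

- All cell endpoints are down. The energy is then $KE_\downarrow\ge KE_\uparrow+2\Delta$.
- Some endpoint is up. On each side of it there is either a cell with opposite ends or an $\uparrow\uparrow$ end bond. Each costs at least an extra $\Delta-\delta$.

In both cases,

$$
E(b)\ge KE_\uparrow+2(2b-h)-2\delta-o(1).
$$

The function $E(u)$ is concave, and reflection symmetry gives $E'(u)=2(1+\langle\tau_1\rangle)$. At $u=a$ we obtain

$$
\langle\tau_1\rangle\ge\frac{E(b)-E(a)}{2(b-a)}-1\ge1-\frac{\delta+o(1)}{b-a}.
$$

For small $\delta$, and then small $\gamma$, we have $\Phi^-=a\langle\tau_1\rangle>J_-$, uniformly in $0<h<2a$. This proves Theorem 2(b). $\blacksquare$

### D. Weak longitudinal field

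For Theorem 2(c), take blocks with interior bonds $b=J_+$, end bonds $u$ and alternating transverse fields $g_1,g_2$. Their length will be of order $1/h$. The field is then a bounded perturbation of the solvable chain.

*Choice of parameters.* Let $A_\infty$ be the matrix $A$ of the half-infinite chain with first bond $u>0$. It is invertible when $g_1,g_2<b$. Put

$$
s(u)=\inf_{\|v\|=1}\|A_\infty^Tv\|=\inf_{\|v\|=1}\|A_\infty v\| .
$$

For $g_1=g_2=g$, set $Y=b^2-u^2$ and $q=bg/Y$. If $q<1$, the vector with $v_0=b/(uq)$ and $v_j=q^{j-1}$ for $j\ge1$ is an eigenvector of $A_\infty A_\infty^T$. This is the known boundary bound state [14]. The vector is positive and the off-diagonal matrix elements are nonpositive, so it gives the bottom of the spectrum:

$$
s(u)=u\sqrt{1-g^2/Y},\qquad s'(u)=\frac{Y^2-b^2g^2}{Y^{3/2}\sqrt{Y-g^2}} .
$$

Thus $s'(u)>1/2$ whenever $Y>\sqrt2\,bg$. By hypothesis, we can choose $g\in(\Gamma_-,\Gamma_+)$ and $J_-<a<a'<J_+$ such that

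$$
s(a')-s(a)>\tfrac12(a'-a). \tag{13}
$$

The number $a$ is chosen anew in this subsection. The quantity $s$ is continuous in $(g_1,g_2)$. By (10), we can therefore fix $g_1,g_2\in(\Gamma_-,\Gamma_+)$ near $g$ such that (13) persists and $\mu\ne0$.

Let $\kappa=2b/|\mu|$, and let $n$ be an odd integer nearest to $\kappa/h$. Freeze $\tau_0=\tau_{n+1}=-1$ and consider

$$
H_0+V,\qquad V=-h\,\mathrm{sgn}(\mu)\sum_{i=1}^n\sigma_i^z .
$$

Here $u\in\{a,a'\}$, and $o(1)$ refers to $h\to0$. Let $E(u)$ be the ground-state energy of $H_0+V$. We will prove

$$
E(u)=E_0(u)+4s(u)-2b+o(1). \tag{14}
$$

Physically, the field reverses the bulk of the block and leaves a bound domain wall at each end.

*The unperturbed gap.* Split a vector into left and right parts by a quadratic partition of unity with gradient $O(1/n)$. Each part sees a half-infinite matrix, and reflection exchanges $A$ with $A^T$. All singular values of $A$ are therefore at least $s(u)-O(1/n)$. With equal frozen ends, the gap of $H_0$ is at least $4s(u)-o(1)$.

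A unique ground state with a uniform gap and bounded finite-range interactions has exponentially decaying connected correlations [15]. This applies to $\Omega_\pm$.

Far from the ends, the correlations $\langle\tau_i\tau_j\rangle$ become independent of $u$, since they are determined by nearby entries of $AG$. The same then holds for $\langle\tau_i\rangle\ge0$ in $\Omega_+$. Indeed, for three distant sites, clustering gives $\langle\tau_i\rangle^2\simeq\langle\tau_i\tau_j\rangle\langle\tau_i\tau_k\rangle/\langle\tau_j\tau_k\rangle$. It follows that $V$ has mean $\mp2b+o(1)$ and variance $O(h)$ in $\Omega_\pm$, so

$$
\|(V\pm2b)\Omega_\pm\|=o(1). \tag{15}
$$

*The field on low-energy states.* Suppose $\|\varphi\|\le1$ and $\langle\varphi|H_0-E_0|\varphi\rangle$ stays bounded as $h\to0$. We claim that

$$
\|V\varphi\|^2\le4b^2\|\varphi\|^2+o(1). \tag{16}
$$

Divide the block into windows of fixed even length $w$, leaving out fewer than $w$ sites. Let $T_k$ be the average of $\sigma_i^z$ over window $k$. By convexity, $\|V\varphi\|^2$ is at most $\kappa^2$ times the mean over $k$ of $\langle\varphi|T_k^2|\varphi\rangle$, up to $o(1)$.

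The operator $T_k^2$ is a polynomial in the Majorana operators of its window. By Wick's theorem, it equals its vacuum expectation plus a bounded number of normal-ordered monomials with bounded coefficients. The expectation of each monomial is at most $\|d\varphi\|$ in absolute value, where $d$ is the annihilation part of one of these Majorana operators.

The sum of $\|d\varphi\|^2$ over the whole block is twice the mean quasiparticle number, which is bounded. By the Cauchy–Schwarz inequality, the monomials contribute $O(n^{-1/2})$ to the mean over $k$.

Away from the ends, the vacuum expectation of $T_k^2$ is $\mu^2+O(1/w)$, by clustering. Letting $h\to0$ and then $w\to\infty$ proves (16).

*Lower bound in (14).* Write the ground state of $H_0+V$ as $\alpha\Omega_-+\varphi$, with $\varphi\perp\Omega_-$. Since $V$ is bounded, $\varphi$ has bounded excitation energy. Equations (15) and (16) and the gap estimate give

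$$
E(u)-E_0(u)\ge2b|\alpha|^2+[4s(u)-2b]\,\|\varphi\|^2-o(1).
$$

Because $s(u)\le u\le b$, the right side is at least $4s(u)-2b-o(1)$.

*Upper bound in (14).* Given $\delta>0$, choose a real, finitely supported unit vector $v$ with $\|A_\infty^Tv\|\le s(u)+\delta$. The operator $X=\sum_jv_j\zeta_j$ is unitary, acts on a fixed number of sites at the left end, and reverses $\tau_0$. Applied to $\Omega_+$, it creates one quasiparticle of mean energy

$$
2\langle v,(AA^T)^{1/2}v\rangle\le2s(u)+2\delta .
$$

Let $X'$ be its mirror image at the right end. The state $XX'\Omega_+$ has $\tau_0=\tau_{n+1}=-1$. The two energy increments add, because $X$ and $X'$ have distant supports. These operators change the expectation of $V$ by only $O(h)$. By (15),

$$
E(u)\le E_0(u)+4s(u)+4\delta-2b+o(1).
$$

Since $\delta$ is arbitrary, Eq. (14) follows.

*The ordered pair.* The function $E(u)$ is concave with $E'(u)=2\langle\tau_1\rangle$. Also $|E_0'(u)|\le2$. At $u=a$, Eqs. (13) and (14) therefore give, for all small $h$,

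$$
\langle\tau_1\rangle\ge\frac{2[s(a')-s(a)]}{a'-a}-1-o(1)>0 . \tag{17}
$$

Interchanging $g_1$ and $g_2$ reverses $\mu$, and we may choose them close enough to $g$ that (13) holds for both orders. Let $B_1$ be the block with $\mu>0$ and $B_2$ the block with $\mu<0$, both with end bonds $a$.

For $B_1$, the operator $V$ is the physical field term, so (17) says that $\Phi^-(B_1)>0$. For $B_2$, reversing all spins turns the physical Hamiltonian with plus ends into $H_0+V$ with minus ends. Thus (17) says that $\Phi^+(B_2)<0$. The pair is ordered, which proves Theorem 2(c). $\blacksquare$

For the family (3b), the hypothesis of (c) reads $\Gamma_0<3/(2\sqrt2)=1.0606\ldots$. Since $g_1,g_2$ lie in the interior of the support, the same blocks serve for all nearby $\Gamma_0$. Compactness gives a common $h_0$ for $\gamma_0\le\Gamma_0\le1.06$. Together with Theorem 2(b), this completes the proof of the Corollary.

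## V. Discussion

For the distributions of Ref. [2], the destruction of the transition is now established at every nonzero longitudinal field and every transverse-field strength, with an explicit bound on the correlation length. Bonds weaker than the field are sufficient for this effect, but they are not necessary. The classical Néel state at $0<h<2J_-$ is also destroyed by arbitrarily weak random transverse fields.

For the distributions of Ref. [3], the Corollary excludes order along both axes of the phase diagram. No critical line leaves the infinite-randomness point $(h,\Gamma_0)=(0,1)$. No ordered or reentrant phase emerges from the classical transition at $(2,0)$.

The heuristic expression (1) suggests why simulations indicated otherwise. At $h=1$ and $\Gamma_0=0.2$, its terms fluctuate by about $0.005$ per site, while a pair of domain walls costs about $2$. The Imry–Ma length is then of order $10^5$ sites, whereas the density-matrix calculations of Ref. [3] reached $L=64$. The decimation rule used there for longitudinal fields was also chosen to avoid random-field effects.

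Two questions remain open. First, we prove that $z$ is finite, but not the sharper numerical observation $z<1$ of Ref. [2]. Second, our constants $\gamma_0$ and $h_0$ are not explicit, and we do not exclude an ordered island away from both axes in the family (3b). Equation (1) leads us to expect none. Since condition (4) involves only two finite ground states, a controlled computation that finds an ordered pair would settle the question at any given point.

## References

1. D. S. Fisher, Phys. Rev. Lett. **69**, 534 (1992); Phys. Rev. B **51**, 6411 (1995).
2. Y.-P. Lin, Y.-J. Kao, P. Chen, and Y.-C. Lin, Phys. Rev. B **96**, 064427 (2017), arXiv:1705.07447.
3. P. Lajkó, J.-C. Anglès d'Auriac, H. Rieger, and F. Iglói, Phys. Rev. B **101**, 024203 (2020), arXiv:1912.06035.
4. F. Belchí and N. Statuto, arXiv:2611.14797.
5. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
6. S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979); J. L. Cardy, Phys. Rev. B **29**, 505 (1984).
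7. T. Pető, F. Iglói, and I. A. Kovács, arXiv:2501.02643.
8. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).
9. R. Bruinsma and G. Aeppli, Phys. Rev. Lett. **50**, 1494 (1983).
10. C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
11. E. Hopf, J. Math. Mech. **12**, 683 (1963).
12. E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961); P. Pfeuty, Ann. Phys. **57**, 79 (1970).
13. D. Chelkak, C. Hongler, and R. Mahfouf, arXiv:1904.09168.
14. M. Campostrini, A. Pelissetto, and E. Vicari, arXiv:1507.08391.
15. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).
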